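\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hpq}{\HH^{p,q-1}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Cocompact actions on convex subsets of $\Hpq$]{Cocompact actions on convex subsets of pseudo-Riemannian hyperbolic spaces}
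\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel identified the projective Anosov subgroups of $\PO(p,q)$ with negative limit set as the discrete groups acting properly and cocompactly on a convex subset of $\Hpq$ with no segment at infinity. We remove both side conditions, properness and the absence of segments. Under a necessary sign condition, a discrete group acts cocompactly on a convex set with nonempty interior if and only if the logarithm of the operator norm defines a coarsely injective metric on it. The action can be made proper if and only if the group is word hyperbolic. We also answer the question, left open by these authors, whether segments can occur for proper cocompact actions of irreducible groups: in virtual cohomological dimension~$k$, they can exactly when $p\geq 3$, $q\geq 2$ and $k<p$.
\end{abstract}

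\maketitle

\section{Introduction}

A discrete group of isometries of real hyperbolic space is convex cocompact as soon as it acts cocompactly on a closed convex set. Danciger, Gu\'eritaud and Kassel \cite{DGK18} carried this notion over to indefinite orthogonal groups. They found that it matches the Anosov property, provided that one also asks the action to be proper and the convex set to have no segment at infinity. In this paper we drop both requirements and determine which groups are obtained.

\subsection{Convex sets in pseudo-Riemannian hyperbolic space}

Let $p,q\geq 1$. The group $G=\PO(p,q)$ acts on
$$\Hpq=\{[x]\in\PP(\RR^{p,q}) \mid \langle x,x\rangle_{p,q}<0\}.$$
By a \emph{convex region} we mean a closed subset $\C$ of $\Hpq$, with nonempty interior, such that $\C$ and its closure $\overline{\C}$ in $\PP(\RR^{p,q})$ are convex subsets of an affine chart. Its \emph{ideal boundary} $\partial_i\C=\overline{\C}\smallsetminus\C$ consists of isotropic lines. Segments are always assumed to be nontrivial.

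In \cite{DGK18}, a discrete subgroup of $G$ is called \emph{$\Hpq$-convex cocompact} if it acts properly discontinuously and cocompactly on a convex region whose ideal boundary contains no segment. The main theorem of that paper concerns irreducible groups, and was later extended to all groups.

\begin{fact}[{\cite[Th.\,1.11]{DGK18}, \cite[Th.\,1.24]{DGK24}}]\label{fact:DGK}
An infinite discrete subgroup of $G$ is $\Hpq$-convex cocompact if and only if it is $P_1$-Anosov and its proximal limit set is negative, i.e.\ lifts to a cone on which noncollinear vectors have negative inner product.
\end{fact}

We refer to Fact~\ref{fact:Ano} for $P_1$-Anosov subgroups, and to \cite{DGK24,Zim21} for versions of Fact~\ref{fact:DGK} with no invariant quadratic form. Here is the class of groups that we study.

\begin{definition}
A discrete subgroup $\Gamma$ of $G$ is \emph{weakly convex cocompact} if it acts cocompactly on some convex region $\C$, i.e.\ $\C=\Gamma\cdot\mathcal{D}$ for a compact set~$\mathcal{D}$. It is \emph{nonpositive} if it preserves a nonempty properly convex open subset of $\Hpq$.
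\end{definition}

Nonpositivity is only a sign condition. For irreducible $\Gamma$, it says that the proximal limit set is nonempty and lifts to a cone on which $\langle\cdot,\cdot\rangle_{p,q}\leq 0$ \cite[Lem.\,3.6 \& Prop.\,3.7]{DGK18}.

\subsection{Goals of the paper}

We first characterize weakly convex cocompact groups, and those among them for which the action can be made proper. We then show that hyperbolicity and the Anosov property can be read on the ideal boundary of any convex region with a cocompact action. Finally, we find all the signatures and cohomological dimensions in which the hypothesis on segments is superfluous for irreducible groups.

\subsection{Link with injective metrics}

Let $\|\cdot\|$ denote the standard Euclidean norm on $\RR^{p+q}$ and the associated operator norm. We endow any subgroup of $G$ with the left-invariant pseudometric
$$d(\gamma,\gamma')=\log\|\gamma^{-1}\gamma'\|.$$

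\begin{definition}
Let $\Gamma$ be a discrete subgroup of $G$.
\begin{enumerate}[(1)]
\item $(\Gamma,d)$ is \emph{coarsely injective} if there is $\delta\geq0$ with the following property: for any family of elements $\gamma_i\in\Gamma$ and numbers $r_i\geq0$ with $d(\gamma_i,\gamma_j)\leq r_i+r_j$ for all $i,j$, some $\gamma\in\Gamma$ satisfies $d(\gamma,\gamma_i)\leq r_i+\delta$ for all~$i$.
\item If $\Gamma$ is word hyperbolic, with a word length $|\cdot|$, it is \emph{almost multiplicative} if there is $c>0$ such that $\|\gamma\gamma'\|\geq c\,\|\gamma\|\,\|\gamma'\|$ whenever $|\gamma\gamma'|=|\gamma|+|\gamma'|$.
\end{enumerate}
\end{definition}

The first notion is the usual one, see \cite{HHP23}. The second does not depend on the word length, by the Morse lemma; it is known to hold for $P_1$-Anosov subgroups, see \cite{CR}. Our main result is the following.

\begin{theorem}\label{thm:main}
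Let $p,q\geq1$ and let $\Gamma$ be an infinite discrete subgroup of $\PO(p,q)$.
\begin{enumerate}[(1)]
\item $\Gamma$ acts cocompactly on some convex region if and only if $\Gamma$ is nonpositive and $(\Gamma,d)$ is coarsely injective.
\item $\Gamma$ acts properly discontinuously and cocompactly on some convex region if and only if $\Gamma$ is nonpositive, word hyperbolic, and almost multiplicative.
\item $\Gamma$ acts cocompactly on some convex region whose ideal boundary contains no segment if and only if $\Gamma$ is $P_1$-Anosov with negative proximal limit set.
\end{enumerate}
\end{theorem}

Statement (3) is Fact~\ref{fact:DGK} without the assumption of proper discontinuity; its ``if'' direction is quoted from there.

Statement (1) may be compared with the theorem of Kleiner--Leeb \cite{KL06} and Quint \cite{Qui05}, by which Riemannian convexity in a higher-rank symmetric space produces no Zariski-dense groups other than lattices. The function $d$ comes from a Finsler metric on the symmetric space of $G$, which Haettel \cite{Hae} proved to be coarsely injective. Thus cocompactness in $\Hpq$ does reflect a convexity property in the symmetric space: orbits inherit coarse injectivity from it.

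\subsection{Reading the group on the ideal boundary}

Following Barbot \cite{Bar15} and Beyrer--Kassel \cite{BK}, we call \emph{crown} a quadruple $(a,b,a',b')$ of isotropic lines such that $a,a'$ are orthogonal to $b,b'$, while $a\not\perp a'$ and $b\not\perp b'$.

\begin{theorem}\label{thm:boundary}
Let $\Gamma$ be an infinite discrete subgroup of $G$ acting cocompactly on a convex region~$\C$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ is word hyperbolic;
\item $\partial_i\C$ contains no crown;
\item $\Gamma$ acts properly discontinuously on some invariant convex region $\C'\subset\C$.
\end{enumerate}
When they hold, there is a continuous equivariant surjection $\varphi:\partial_i\C\to\partial_\infty\Gamma$ such that $\varphi(z)=\varphi(z')$ if and only if $z\perp z'$. The following are also equivalent:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $\Gamma$ is $P_1$-Anosov;
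\item $\partial_i\C$ contains no segment;
\item $\Gamma$ is $\Hpq$-convex cocompact.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Beyrer--Kassel \cite[\S\,1.4]{BK}. They use crowns to characterize hyperbolicity for groups acting properly and cocompactly on weakly spacelike $p$-dimensional graphs. Such groups have virtual cohomological dimension $\vcd(\Gamma)=p$, and for them hyperbolicity is equivalent to $\Hpq$-convex cocompactness. Theorem~\ref{thm:boundary} makes no assumption on the dimension. For cocompact actions on convex subsets of properly convex open sets, a hyperbolicity criterion was given by Islam--Zimmer \cite{IZ}.

\subsection{Irreducible groups with segments at infinity}

Remark~1.4 of \cite{DGK18} leaves open whether an \emph{irreducible} group can act properly discontinuously and cocompactly on a convex region with a segment in its ideal boundary. We give a complete answer.

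\begin{theorem}\label{thm:range}
For integers $p,q,k\geq1$, the following are equivalent:
\begin{enumerate}[(i)]
\item some irreducible discrete subgroup $\Gamma$ of $\PO(p,q)$ with $\vcd(\Gamma)=k$ acts properly discontinuously and cocompactly on a convex region whose ideal boundary contains a segment;
\item $p\geq3$, $q\geq2$, and $k\leq p-1$.
\end{enumerate}
In this case $\Gamma$ can be chosen with Zariski closure containing $\PO(p,q)_0$, and isomorphic to a free group if $k=1$, or to the fundamental group of a closed hyperbolic $k$-manifold if $k\geq2$.
\end{theorem}

Outside the range (ii), an infinite irreducible discrete group is therefore $P_1$-Anosov with negative limit set as soon as it acts properly and cocompactly on a convex region. Inside this range, the hypothesis on segments is needed even when $\partial_\infty\Gamma$ is a sphere and $\Gamma$ is Zariski-dense in $\PO(p,q)_0$. Irreducible examples of a related phenomenon in projective general linear groups were obtained by free products in \cite[Th.\,1.18]{DGKc}.

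\subsection{Nonhyperbolic examples}

Weakly convex cocompact groups include the groups acting cocompactly on complete spacelike $p$-dimensional submanifolds of $\Hpq$, direct products, right-angled Coxeter groups, and uniform lattices of orthogonal groups of any rank (Section~\ref{sec:nonhyp}). By Theorem~\ref{thm:main}.(1) and the general theory of coarse injectivity \cite{HHP23,Hae}, they all satisfy the following.

\begin{corollary}
A weakly convex cocompact group is finitely generated, quasi-isometrically embedded in $G$, and semihyperbolic.
\end{corollary}

\begin{remark}
We do not know whether a weakly convex cocompact group which is not word hyperbolic must contain $\ZZ^2$.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:reminders} collects preliminaries. Theorem~\ref{thm:main}.(1) is proved in Section~\ref{sec:inj}. Section~\ref{sec:crowns} treats crowns and properness, and Section~\ref{sec:segments} treats segments; together they give Theorems \ref{thm:main} and~\ref{thm:boundary} and one half of Theorem~\ref{thm:range}. The other half is proved in Section~\ref{sec:examples}. Nonhyperbolic examples are in Section~\ref{sec:nonhyp}.

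\section{Reminders and basic facts}\label{sec:reminders}

We set $V=\RR^{p,q}$ and $n=p+q$. To avoid signs we work with
$$B(x,y):=-\langle x,y\rangle_{p,q},\qquad Q(x):=B(x,x).$$
A vector $x$ is \emph{null} if $Q(x)=0$. We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$ depending only on the data fixed so far, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{Singular values and Anosov subgroups}

The singular values $\sigma_1\geq\dots\geq\sigma_n$ of an element of $\OO(p,q)$ satisfy $\sigma_i\sigma_{n+1-i}=1$. In particular $\|g^{-1}\|=\|g\|\geq1$, so that $d$ is a pseudometric. The reader may take the following as a definition.

\begin{fact}[{\cite{GW12,KLP18,BPS19}}]\label{fact:Ano}
A finitely generated subgroup $\Gamma$ of $G$ is $P_1$-Anosov if and only if there is $c>0$ such that $\sigma_2(\gamma)/\sigma_1(\gamma)\lesssim e^{-c|\gamma|}$ for all $\gamma\in\Gamma$. Such a group is word hyperbolic.
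\end{fact}

\subsection{Coarse injectivity}

Balls in a discrete subgroup $(\Gamma,d)$ are finite, so coarse injectivity only needs to be checked on finite families.

\begin{fact}[{\cite[\S\,3]{Lan13}, \cite[Prop.\,1.1]{HHP23}}]\label{fact:hull}
Any metric space $X$ embeds isometrically in a geodesic metric space, its injective hull, to which the action of $\mathrm{Isom}(X)$ extends. If $X$ is coarsely injective, then every point of the injective hull is at uniformly bounded distance from~$X$.
\end{fact}

\begin{lemma}\label{lem:coarse}
Let $\Gamma$ be a discrete subgroup of $G$.
\begin{enumerate}[(1)]
\item Suppose $(\Gamma,d)$ is coarsely injective. Then $\Gamma$ is finitely generated and $d$ is quasi-isometric to a word metric. The group $\Gamma$ is word hyperbolic if and only if, for all $\gamma_1,\dots,\gamma_4\in\Gamma$, the numbers $d_{ij}=d(\gamma_i,\gamma_j)$ satisfy
\begin{equation}\label{eq:4pt}
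d_{12}+d_{34}\leq\max(d_{13}+d_{24},\,d_{14}+d_{23})+O(1).
\end{equation}
In that case $\Gamma$ is almost multiplicative, and $\partial_\infty\Gamma$ is the Gromov boundary of $(\Gamma,d)$.
\item If $\Gamma$ is word hyperbolic and almost multiplicative, then $(\Gamma,d)$ is coarsely injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be the injective hull of the metric space associated with $(\Gamma,d)$. The action of $\Gamma$ on $Y$ is metrically proper and cobounded, so $\Gamma$ is finitely generated and orbit maps are quasi-isometries by the \v{S}varc--Milnor lemma. Condition \eqref{eq:4pt} says that $Y$ is Gromov hyperbolic, which is equivalent to hyperbolicity of $\Gamma$. In that case word geodesics stay uniformly close to geodesics of $Y$. Hence $d$ is additive along word geodesics up to a bounded error, which is almost multiplicativity.

(2) Consider a finite family $(\gamma_i,r_i)$ with $d(\gamma_i,\gamma_j)\leq r_i+r_j$, indexed so that $d(1,\gamma_i)-r_i$ is maximal for $i=0$. If this maximum is $\leq0$, take $\gamma=1$. Otherwise take $\gamma$ on a word geodesic from $1$ to $\gamma_0$, with $d(\gamma,\gamma_0)=r_0+O(1)$. For each $j$, the point $\gamma$ is uniformly close to a word geodesic from $\gamma_0$ to $\gamma_j$, or to one from $1$ to $\gamma_j$. By almost multiplicativity, $d(\gamma,\gamma_j)$ equals, up to $O(1)$,
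$$d(\gamma_0,\gamma_j)-r_0\qquad\text{or}\qquad d(1,\gamma_j)-d(1,\gamma_0)+r_0 .$$
Both numbers are at most $r_j$.
\end{proof}

\subsection{Admissible cones}

We say that a closed convex cone $K\subset V$ with nonempty interior is \emph{admissible} if $B\geq0$ on $K\times K$. Such a cone contains no line, and $Q>0$ on its interior. The set
$$\C(K):=\{[x]\mid x\in K,\ Q(x)>0\}$$
is then a convex region, whose ideal boundary consists of the classes of nonzero null vectors of $K$.

Suppose that $\Gamma\subset G$ preserves a set $\C$ which is a convex region, or a nonempty properly convex open subset of $\Hpq$. Lift $\overline{\C}$ to a closed convex cone $K_0$ containing no line. We identify $\Gamma$ with its lift to $\OO(p,q)$ preserving $K_0$. Let $K_0^*=\{y\mid B(y,\cdot)\geq0\text{ on }K_0\}$.

\begin{lemma}\label{lem:adm}
The $\Gamma$-invariant cone $K=K_0\cap K_0^*$ is admissible and contains all the null vectors of $K_0$. In particular, if $\C$ is a convex region, then $\C(K)\subset\C$ and $\partial_i\C(K)=\partial_i\C$.
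\end{lemma}

\begin{proof}
We have $Q\geq0$ on $K_0$. If $z\in K_0$ is null and $x\in K_0$, then $Q(z+tx)\geq0$ for small $t>0$ gives $B(z,x)\geq0$. Thus $z\in K$.

If $K$ had empty interior, some $z\neq0$ would satisfy $B(z,\cdot)\geq0$ on $K_0^*$ and $B(z,\cdot)\leq0$ on $K_0$. The first inequality gives $z\in K_0$, and the second then shows that $z$ is null. So $z\in K_0^*$ and $B(z,\cdot)$ vanishes on $K_0$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:est}
Let $K$ be an admissible cone, preserved by a subgroup $\Gamma$ of $\OO(p,q)$, and let $D$ be a closed ball in the interior of $K$. For $x,y\in K$, $u,u'\in D$, and $\gamma,\gamma'\in\Gamma$,
\begin{gather}
B(u,x)\asymp\|x\|,\qquad \|x\|\lesssim\|x+y\|,\label{eq:mono}\\
\|\gamma u\|\asymp\|\gamma\|,\qquad B(\gamma u,\gamma'u')\asymp e^{d(\gamma,\gamma')}.\label{eq:orbit}
\end{gather}
Moreover, $\Gamma$ acts cocompactly on $\C(K)$ if and only if
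\begin{equation}\label{eq:cc}
\inf_{\gamma\in\Gamma}\|\gamma x\|^2\lesssim Q(x)\quad\text{for all $x$ in the interior of $K$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose $r>0$ such that $u+w\in K$ for all $u\in D$ and $\|w\|\leq r$. From $B(u+w,x)\geq0$ we get $B(u,x)\geq r\|x\|$, and \eqref{eq:mono} follows. Applying \eqref{eq:mono} to $\gamma(u+w)$ and $\gamma(u-w)$ gives $\|\gamma w\|\lesssim\|\gamma u\|$, hence \eqref{eq:orbit}.

The function $\|x\|^2/Q(x)$ is proper on $\Hpq$, so cocompactness means that the inequality in \eqref{eq:cc} holds for all $x\in K$ with $Q(x)>0$. To deduce this from \eqref{eq:cc}, apply it to $x+\varepsilon u$ for small $\varepsilon>0$ and use \eqref{eq:mono}.
\end{proof}

We denote by $K_D\subset K$ the closed convex cone generated by $\Gamma\cdot D$. It is admissible and $\Gamma$-invariant.

\begin{lemma}\label{lem:sign}
Let $\Gamma$ be a discrete subgroup of $\OO(p,q)$. If some $v\in V$ satisfies $B(v,\gamma v)\gtrsim\|\gamma\|$ for all $\gamma\in\Gamma$, then $\Gamma$ embeds in $G$ as a nonpositive subgroup.
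\end{lemma}

\begin{proof}
Clearly $-\mathrm{I}\notin\Gamma$. For $u,u'$ in a small ball $D$ around $v$ we still have $B(u,\gamma u')>0$ for all $\gamma$. Hence $\Gamma\cdot D$ generates an invariant admissible cone.
\end{proof}

\section{Cocompactness is coarse injectivity}\label{sec:inj}

In this section we prove Theorem~\ref{thm:main}.(1). By Lemma~\ref{lem:adm} we may assume that $\Gamma$ preserves an admissible cone $K$, and that the convex region in the ``only if'' direction is $\C(K)$. We fix a ball $D$ as in Lemma~\ref{lem:est}, with center~$v$.

\subsection{Recentering families of vectors}

The following lemma will be used throughout the paper.

\begin{lemma}\label{lem:recenter}
Suppose $\Gamma$ acts cocompactly on $\C(K)$.
\begin{enumerate}[(1)]
\item There is $R>0$ such that, for any finite family $(x_i)$ in $K$ with $B(x_i,x_j)\leq1$ for all $i,j$, some $\gamma\in\Gamma$ satisfies $\|\gamma^{-1}x_i\|\leq R$ for all~$i$.
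\item The set of Gram matrices of quadruples of vectors of $K$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the bases of $\mathrm{span}(x_i)$ extracted from the family, choose one of maximal volume, say $(x_1,\dots,x_m)$. By Cramer's rule, every $x_i$ has coordinates in $[-1,1]$ in this basis. For small $\varepsilon>0$, the vector $x=x_1+\dots+x_m+\varepsilon v$ is interior to $K$ and $Q(x)\leq n^2+1$. By \eqref{eq:cc} there is $\gamma$ with $\|\gamma^{-1}x\|\lesssim1$. By \eqref{eq:mono} we have $\|\gamma^{-1}x_i\|\lesssim1$ for $i\leq m$, hence for all~$i$.

(2) By (1), a sequence of quadruples with bounded Gram matrices can be made bounded by applying elements of $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.(1)}

Suppose $\Gamma$ acts cocompactly on $\C(K)$, and consider a finite family with $d(\gamma_i,\gamma_j)\leq r_i+r_j$. By \eqref{eq:orbit}, the vectors $x_i=e^{-r_i}\gamma_iv$ satisfy $B(x_i,x_j)\lesssim1$. Lemma~\ref{lem:recenter} gives $\gamma$ such that
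$$e^{d(\gamma,\gamma_i)-r_i}\asymp\|\gamma^{-1}x_i\|\lesssim1\quad\text{for all }i.$$
Thus $(\Gamma,d)$ is coarsely injective.

Conversely, suppose $(\Gamma,d)$ is coarsely injective. We check \eqref{eq:cc} for the cone $K_D$. Let $x$ be interior to $K_D$, with $Q(x)=1$. By Carath\'eodory's theorem, $x$ is a sum of at most $n$ vectors $t_i\gamma_iu_i$ with $t_i>0$, $\gamma_i\in\Gamma$, $u_i\in D$. All terms in the expansion of $Q(x)$ are nonnegative, so by \eqref{eq:orbit} there is a constant $c>0$ such that
$$c^2\,t_it_j\,e^{d(\gamma_i,\gamma_j)}\leq1\quad\text{for all }i,j.$$
The numbers $r_i=-\log(ct_i)$ therefore satisfy $d(\gamma_i,\gamma_j)\leq r_i+r_j$, and in particular $r_i\geq0$. Choose $\gamma$ with $d(\gamma,\gamma_i)\leq r_i+\delta$ for all $i$. Then $\|\gamma^{-1}x\|\leq\sum_it_ie^{r_i+\delta}\|u_i\|\lesssim1$. Hence $\Gamma$ acts cocompactly on $\C(K_D)$.\qed

\section{Crowns, hyperbolicity, and properness}\label{sec:crowns}

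In Sections \ref{sec:crowns} and~\ref{sec:segments}, the infinite discrete group $\Gamma$ acts cocompactly on $\C=\C(K)$, where $K$ is admissible, and $D$ and $v$ are as above. By Lemma~\ref{lem:adm}, it is enough to prove Theorem~\ref{thm:boundary} for such~$\C$. We know that $(\Gamma,d)$ is coarsely injective.

\subsection{A cross-ratio invariant}

For $\tau\geq0$, call \emph{$\tau$-frame} a quadruple $(a,b,a',b')$ of null vectors of $K$ such that
$$B(a,b)=B(a',b')=0,\qquad B(a,a')=B(b,b')=1,\qquad B(a,b')=B(b,a')=\tau.$$
Let $\theta\in[0,1]$ be the infimum of $1$ and of all $\tau$ for which a $\tau$-frame exists. If $\theta<1$, then a $\theta$-frame exists by Lemma~\ref{lem:recenter}.(2). In particular, $\theta=0$ if and only if $\partial_i\C$ contains a crown.

\begin{lemma}\label{lem:cross}
For any orthogonal null vectors $a,b\in K$ and any $x,y\in K$,
$$B(a,y)\,B(b,x)\geq\theta^2\,B(a,x)\,B(b,y).$$
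In particular, if $\theta>0$, then orthogonality is an equivalence relation on $\partial_i\C$.
\end{lemma}

\begin{proof}
We may assume that $a,b\neq0$ and, by continuity, that $x,y$ are interior to $K$. The four products are then positive. Rescale the four vectors so that $B(a,x)=B(b,y)=1$ and $B(a,y)=B(b,x)=:\tau$. As $s\to+\infty$, the Gram matrix of $(sa,sb,x/s,y/s)$ converges to that of a $\tau$-frame. Hence $\tau\geq\theta$ by Lemma~\ref{lem:recenter}.(2).

If $\theta>0$ and $a,b\neq0$, taking $y=v$ shows that $B(b,x)=0$ implies $B(a,x)=0$. This is transitivity.
\end{proof}

\subsection{Proof of the equivalence (i)~$\Leftrightarrow$~(ii) of Theorem~\ref{thm:boundary}}

By Lemma~\ref{lem:coarse} and \eqref{eq:orbit}, the group $\Gamma$ is word hyperbolic if and only if
\begin{equation}\label{eq:Ptolemy}
B(x_1,x_2)B(x_3,x_4)\lesssim B(x_1,x_3)B(x_2,x_4)+B(x_1,x_4)B(x_2,x_3)
\end{equation}
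for all $x_1,\dots,x_4\in\Gamma\cdot v$. This inequality is invariant under rescaling of each~$x_i$.

Suppose $\Gamma$ is not word hyperbolic. Then there are quadruples $(\gamma_i)$ for which
$$2L:=d_{12}+d_{34}-\max(d_{13}+d_{24},\,d_{14}+d_{23})$$
is arbitrarily large. We look at them from the center of the rectangle in their injective hull (see \cite{Dre84}); explicitly, set
\begin{align*}
r_1&=\tfrac12d_{12}+\tfrac14(d_{13}+d_{14}-d_{23}-d_{24}),& r_2&=d_{12}-r_1,\\
r_3&=\tfrac12d_{34}+\tfrac14(d_{13}+d_{23}-d_{14}-d_{24}),& r_4&=d_{34}-r_3.
\end{align*}
Then $r_1+r_3=d_{13}+\frac12(d_{12}+d_{34}-d_{13}-d_{24})\geq d_{13}+L$. Similarly $r_i+r_j\geq d_{ij}+L$ for all $i\in\{1,2\}$ and $j\in\{3,4\}$. It follows that $2r_1\geq d_{13}+d_{14}-d_{34}+2L\geq2L$, and likewise $r_i\geq L$ for all $i$.

The vectors $x_i=e^{-r_i}\gamma_iv$ thus satisfy $B(x_1,x_2)\asymp1\asymp B(x_3,x_4)$, while all other entries of their Gram matrix are $\lesssim e^{-L}$. Letting $L\to+\infty$ and using Lemma~\ref{lem:recenter}.(2), we obtain a crown in $\partial_i\C$.

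For the converse, we approximate null vectors by orbit points.

\begin{lemma}\label{lem:replace}
For any null vector $z\in K$, any $w_1,w_2,w_3\in K$, and any $\varepsilon>0$, there is $y\in\RR_{>0}\,\Gamma\cdot v$ such that
$$B(z,w_j)\lesssim B(y,w_j)\lesssim B(z,w_j)+\varepsilon\qquad(j=1,2,3),$$
with constants independent of $z$, $w_j$, and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\lambda_j=B(z,w_j)+\varepsilon$. For small $t>0$, Lemma~\ref{lem:recenter}.(1) applies to the four vectors $z/t$ and $tw_j/\lambda_j$, and gives an element $\gamma$. Set $y=t\gamma v$. By \eqref{eq:mono},
$$B(y,w_j)\asymp\|t\gamma^{-1}w_j\|\leq R\lambda_j .$$
On the other hand, $B(z,w_j)=B(\gamma^{-1}z/t,\,t\gamma^{-1}w_j)\leq R\,\|t\gamma^{-1}w_j\|$.
\end{proof}

Suppose there is a $0$-frame $(a,b,a',b')$. Apply Lemma~\ref{lem:replace} four times, to replace $a,a',b,b'$ one after the other with vectors $x_1,x_2,x_3,x_4\in\RR_{>0}\,\Gamma\cdot v$. The left side of \eqref{eq:Ptolemy} is then $\gtrsim1$ and the right side is $\lesssim\varepsilon^2$. Since $\varepsilon$ is arbitrary, $\Gamma$ is not word hyperbolic.\qed

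\subsection{Proof of the equivalence (i)~$\Leftrightarrow$~(iii) and of Theorem~\ref{thm:main}.(2)}

Suppose $\Gamma$ is word hyperbolic. By \eqref{eq:orbit}, the inequality \eqref{eq:Ptolemy} holds on $\Gamma\cdot D$. Both of its sides are multilinear, so it holds on $K_D$. Applying it to $(x,x,v,\gamma v)$ gives
$$Q(x)\,\|\gamma\|\lesssim\|x\|\,\|\gamma^{-1}x\|\qquad(x\in K_D,\ \gamma\in\Gamma).$$
Hence $\Gamma$ acts properly discontinuously on $\C(K_D)\subset\C$.

Conversely, suppose (iii) holds. The action on $\C'$ is cocompact, so by Lemma~\ref{lem:adm} we may assume that $\C'=\C(K)$. Suppose there is a $0$-frame $(a,b,a',b')$, and let $x=a+a'$. The Gram matrix of $(x,sb)$ does not depend on $s>0$, so there are $\gamma_s\in\Gamma$ such that $\gamma_s^{-1}x$ and $s\gamma_s^{-1}b$ are bounded. As $s\to+\infty$ we have $\|\gamma_s\|\to+\infty$, whereas $[\gamma_s^{-1}x]$ stays in a compact subset of $\C(K)$ because $Q(x)=2$. This contradicts proper discontinuity. So there is no crown, and $\Gamma$ is word hyperbolic.

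Theorem~\ref{thm:main}.(2) follows from this equivalence, Theorem~\ref{thm:main}.(1), and Lemma~\ref{lem:coarse}.\qed

\subsection{The map to the Gromov boundary}

Suppose $\Gamma$ is word hyperbolic, so that $\theta>0$. Set $\widehat\gamma=\gamma v/\|\gamma\|$. Let $Z$ be the set of accumulation points of $\widehat\gamma$ as $\gamma\to\infty$; it is a compact set of nonzero null vectors of $K$. By \eqref{eq:orbit},
$$B(\widehat\gamma,\widehat{\gamma'})\asymp e^{d(\gamma,\gamma')-d(1,\gamma)-d(1,\gamma')},$$
where the exponent is $-2$ times the Gromov product. Therefore, if $\gamma_m\to\infty$ and $\widehat{\gamma_m}\to z$, then $(\gamma_m)$ converges in $\partial_\infty\Gamma$, and two such sequences have the same limit if and only if the corresponding vectors are orthogonal. This defines a surjection $\varphi_0:Z\to\partial_\infty\Gamma$, which is continuous by a diagonal argument.

Every nonzero null vector $z\in K$ is orthogonal to some $z'\in Z$. Indeed, Lemma~\ref{lem:recenter} applied to $sz$ gives $\gamma_s$ with $\|\gamma_s^{-1}z\|\leq R/s$; then $\gamma_s\to\infty$ and $B(z,\widehat{\gamma_s})\to0$ as $s\to+\infty$. Set $\varphi([z])=\varphi_0(z')$. By Lemma~\ref{lem:cross}, this is well defined and the fibers of $\varphi$ are the orthogonality classes. The map $\varphi$ is equivariant by construction, and continuous because its graph is closed.\qed

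\section{Segments and the Anosov property}\label{sec:segments}

Note that $\partial_i\C$ contains a segment if and only if $K$ contains two orthogonal noncollinear null vectors. By Lemma~\ref{lem:cross}, this happens if and only if $\theta<1$: for $\theta=1$, the lemma forces $B(a,\cdot)$ and $B(b,\cdot)$ to be proportional.

\subsection{End of the proofs of Theorems \ref{thm:boundary} and~\ref{thm:main}}

(iv)~$\Rightarrow$~(v). Suppose $a,b\in K$ are orthogonal noncollinear null vectors. Apply Lemma~\ref{lem:recenter} to $(sa,sb,v/s)$ for $s\geq1$. We obtain $\gamma_s$ with $\|\gamma_s^{-1}v\|\lesssim s$, such that $\gamma_s^{-1}$ has norm $\lesssim1/s$ on the plane $\mathrm{span}(a,b)$. Thus $s\lesssim\sigma_2(\gamma_s)\leq\sigma_1(\gamma_s)\lesssim s$, and $\Gamma$ is not $P_1$-Anosov.

(v)~$\Rightarrow$~(iv). There is no crown, so $\Gamma$ is word hyperbolic and almost multiplicative, with some constant $c>0$. Let $T$ be an accumulation point of $\gamma/\|\gamma\|$ in $\mathrm{End}(V)$ as $\gamma\to\infty$. Then $T(K)\subset K$ and $B$ vanishes on $T(V)$, so $T$ has rank one by (v). It follows that
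$$\psi(\gamma):=c^{-2}\,\frac{\sigma_2(\gamma)}{\sigma_1(\gamma)}=c^{-2}\,\frac{\|\Lambda^2\gamma\|}{\|\gamma\|^2}$$
tends to $0$ as $\gamma\to\infty$. By almost multiplicativity, $\psi(\gamma\gamma')\leq\psi(\gamma)\psi(\gamma')$ whenever $|\gamma\gamma'|=|\gamma|+|\gamma'|$. Hence $\psi$ decays exponentially with the word length, and Fact~\ref{fact:Ano} applies.

(v)~$\Rightarrow$~(vi) follows from (ii)~$\Rightarrow$~(iii), since $\partial_i\C'\subset\partial_i\C$. Finally, (vi)~$\Rightarrow$~(iv) is the implication (v)~$\Rightarrow$~(iv) for another convex region. This proves Theorem~\ref{thm:boundary}. Theorem~\ref{thm:main}.(3) follows from (v)~$\Leftrightarrow$~(vi) and Fact~\ref{fact:DGK}.\qed

\subsection{Extremal frames}

Suppose $\theta<1$ and fix a $\theta$-frame $(a,b,a',b')$. Its span $E$ has signature $(2,2)$, and $E^\perp$ has signature $(p-2,q-2)$.

\begin{lemma}\label{lem:extremal}
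Let $x\in K$ be a null vector whose component $x^0\in E^\perp$ lies in a subspace on which $Q$ is positive definite. Then $x$ belongs to the convex cone generated by $a,b,a',b'$. If $\theta>0$, it belongs to the cone generated by $a,b$ or to the cone generated by $a',b'$.
\end{lemma}

\begin{proof}
Write $x=\alpha a+\beta b+\alpha'a'+\beta'b'+x^0$. We have $B(b,x)\geq\theta B(a,x)$: this is clear if $\theta=0$, and is Lemma~\ref{lem:cross} with $y=b'$ otherwise. It reads $(1-\theta^2)\beta'\geq0$. By symmetry, $\alpha,\beta,\alpha',\beta'\geq0$. Hence all the terms in
$$0=Q(x)=2(\alpha\alpha'+\beta\beta'+\theta\alpha\beta'+\theta\beta\alpha')+Q(x^0)$$
are nonnegative, and so they all vanish.
\end{proof}

\subsection{Proof of the implication (i)~$\Rightarrow$~(ii) of Theorem~\ref{thm:range}}

A group as in Theorem~\ref{thm:range}.(i) is word hyperbolic and not $P_1$-Anosov, by Theorem~\ref{thm:boundary}. It is therefore enough to prove the following.

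\begin{proposition}\label{prop:auto}
An infinite weakly convex cocompact group $\Gamma$ is $P_1$-Anosov in each of the following cases:
\begin{enumerate}[(1)]
\item $p=1$ or $q=1$;
\item $p=2$ and $\Gamma$ is not virtually abelian;
\item $p=2$ and $\Gamma$ is irreducible and word hyperbolic;
\item $\Gamma$ is word hyperbolic and $\vcd(\Gamma)\geq p$.
\end{enumerate}
\end{proposition}

Case (4) can also be obtained from the results of \cite{BK,SST}; we give a direct argument.

\begin{proof}
Suppose by contradiction that $\Gamma$ is not $P_1$-Anosov. Then $\theta<1$, which excludes (1).

Suppose $p=2$. Then $Q$ is positive definite on $E^\perp$. By Lemma~\ref{lem:extremal}, the null vectors of $K$ generate the simplicial cone spanned by $a,b,a',b'$, so $\Gamma$ permutes its four extreme rays. A finite-index subgroup of $\Gamma$ is thus discrete in $\RR^2\times\OO(q-2)$, hence virtually abelian. This excludes (2).

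In case (3) we have $0<\theta<1$. Comparing Gram matrices, we see that any $\gamma\in\Gamma$ sends $(a,b,a',b')$ to $(sa,sb,a'/s,b'/s)$ for some $s>0$, up to the permutations that preserve the Gram matrix. The plane spanned by $a+b$ and $a'+b'$ is therefore invariant, contradicting irreducibility.

In case (4), replace $K$ with $K_D$, so that the action on $\C$ is properly discontinuous. We still have $0<\theta<1$ by Theorem~\ref{thm:boundary}. Choose an orthogonal splitting $V=V_+\oplus V_-$, with $\langle\cdot,\cdot\rangle_{p,q}$ positive on $V_+$ and negative on $V_-$, which is compatible with $E\oplus E^\perp$. Any point of $\partial_i\C$ has a unique lift $x_++x_-\in K$ with $Q(x_-)=-Q(x_+)=1$. The map
$$\pi:\partial_i\C\longrightarrow\mathbb{S}^{p-1}\subset V_+,\qquad [x_++x_-]\longmapsto x_+,$$
is continuous. It is injective, because $B(x_++x_-,\,x_++y_-)=B(x_-,y_-)-1\geq0$ forces $x_-=y_-$.

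By Selberg's lemma, $\Gamma$ has a torsion-free subgroup of finite index. Its quotient of $\C$ is a compact aspherical manifold with boundary, so $\vcd(\Gamma)$ is the largest $j$ such that $H^j_c(\C;\ZZ)\neq0$ \cite[Ch.\,VIII]{Bro82}. As $\overline{\C}$ is a closed ball, $H^j_c(\C;\ZZ)$ is the reduced \v{C}ech cohomology of $\partial_i\C$ in degree $j-1$. By Alexander duality, $\vcd(\Gamma)\geq p$ implies that $\pi$ is onto, hence a homeomorphism.

The preimage under $\pi$ of the unit circle of $V_+\cap E$ is then a circle. Its points satisfy $x^0\in V_-$. By Lemma~\ref{lem:extremal}, this circle lies in the union of two disjoint segments, which is impossible.
\end{proof}

\section{Zariski-dense groups with segments at infinity}\label{sec:examples}

We now prove the implication (ii)~$\Rightarrow$~(i) of Theorem~\ref{thm:range}. By Theorems \ref{thm:main}.(2) and~\ref{thm:boundary}, we need a Zariski-dense discrete group which is nonpositive, word hyperbolic, and almost multiplicative, but not $P_1$-Anosov.

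We start from a reducible representation defined by a cohomology class of stable norm one. The stable norm is known to govern the Anosov property for similar representations \cite{Bar10,BF}, and the stretch lines below are those of \cite{GK17}. We then bend in the manner of Johnson--Millson \cite{JM87}, along hypersurfaces that avoid all stretch lines.

Until the last paragraph of the section, we assume $2\leq k\leq p-1$ and $q\geq2$. Write $V=\RR^{k,1}\oplus W$ with $W=\RR^{p-k,q-1}$, and let $m=\dim W$. We view $\HH^k$ as a sheet of $\{Q=1\}$ in $\RR^{k,1}$.

\subsection{A hyperbolic manifold and a Lipschitz function}

\begin{fact}[{\cite{Mil76,Ber00}}]
For every $k\geq2$, there is a closed hyperbolic $k$-manifold containing two disjoint, connected, two-sided, totally geodesic embedded hypersurfaces whose union has connected complement.
\end{fact}

Cut such a manifold along the first hypersurface, and take the $m$-fold cyclic cover dual to the second. We obtain a compact hyperbolic manifold $M_0$ with $2m$ totally geodesic boundary components, and a nonzero homomorphism $u:\pi_1(M_0)\to\RR$ vanishing on all boundary subgroups.

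Let $X_0\subset\HH^k$ be the universal cover of $M_0$. Let $\widehat\Gamma\subset\OO(k,1)$ be generated by $\pi_1(M_0)$ and the reflections in the boundary hyperplanes of $X_0$. We call \emph{walls} the $\widehat\Gamma$-translates of these hyperplanes. The fundamental group $\Gamma$ of the double $M$ of $M_0$ has index two in $\widehat\Gamma$. Extend $u$ to a homomorphism of $\widehat\Gamma$ vanishing on the reflections; it vanishes on the stabilizer of every wall.

Among the functions $f:\HH^k\to\RR$ with $f(\gamma x)=f(x)+u(\gamma)$ for all $\gamma\in\widehat\Gamma$, choose one with the smallest Lipschitz constant, using the Arzel\`a--Ascoli theorem. Rescale $u$ so that this constant is~$1$. Geodesics are parametrized by arc length. A \emph{stretch line} is a complete geodesic $c$ with $f(c(s))=f(c(0))+s$ for all~$s$.

\begin{lemma}\label{lem:stretch}
Stretch lines exist. Moreover, there are $T>0$, $\eta\in(0,1)$ and $\varepsilon>0$ such that
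\begin{equation}\label{eq:slack}
|f(c(T))-f(c(-T))|\leq2T(1-\eta)
\end{equation}
for every geodesic $c$ with $c(0)$ in the $\varepsilon$-neighborhood $U$ of the union of the walls.
\end{lemma}

\begin{proof}
Suppose no stretch line meets a closed $\Gamma$-invariant set $S$. Then, for suitable $T$ and $\eta$, the inequality \eqref{eq:slack} holds whenever $c(0)$ is close enough to $S$. Indeed, otherwise we could take counterexamples with $T=j$, $\eta=j^{-2}$ and $\mathrm{dist}(c(0),S)\leq 1/j$. As $M$ is compact, after translation and extraction they would converge, up to orientation, to a stretch line meeting~$S$.

If there were no stretch line, the case $S=\HH^k$ would give $f(y)-f(x)\leq(1-\eta)\,\mathrm{dist}(x,y)+2T$ for all $x,y$. The function $x\mapsto\sup_y\big(f(y)-(1-\eta)\,\mathrm{dist}(x,y)\big)$ would be finite, equivariant, and $(1-\eta)$-Lipschitz, contradicting minimality.

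It remains to see that no stretch line $c$ meets a wall. It cannot lie in a wall, since $f$ is bounded on each wall. If it crosses a wall at time $0$, let $r$ be the reflection in that wall. Then $f(rc(1))-f(c(-1))=2$, whereas $\mathrm{dist}(rc(1),c(-1))<2$: a contradiction.
\end{proof}

We take $\varepsilon$ less than a third of the minimal distance between two walls. For a geodesic $c$, set
$$F_c(s)=\frac1{2T}\int_{s-T}^{s+T}f(c(s'))\,ds'.$$
Then $|F_c'|\leq1$, and $|F_c'(s)|\leq1-\eta$ when $c(s)\in U$. A stretch line $c$ satisfies $F_c'\equiv1$ and avoids~$U$.

\subsection{Bending}

Let $A_1\in\so(W)$ be a symmetric matrix of rank two with nonzero eigenvalues $\pm1$; it exists because $W$ is indefinite. Define
$$\rho_0(\gamma)=\gamma\oplus\exp(u(\gamma)A_1)\in\OO(p,q)\qquad(\gamma\in\Gamma).$$
Choose walls $\Pi_1,\dots,\Pi_m$ bounding $X_0$ and covering distinct boundary components of $M_0$. Let $X_i$ be the mirror image of $X_0$ in $\Pi_i$, and $\nu_i\in\RR^{k,1}$ a unit normal to $\Pi_i$. Identify $\so(V)$ with $\Lambda^2V$, and set $Y_i=\nu_i\wedge e_i$, where $(e_i)$ is the standard basis of $W$. Then $Y_i$ commutes with $\rho_0(\Stab_\Gamma\Pi_i)$.

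Let $\chi_i$ be a smooth function of the signed distance to $\Pi_i$, equal to $0$ on the side of $X_0$ and to $1$ on the other side, except in the $\varepsilon/2$-neighborhood of $\Pi_i$. The $\so(V)$-valued $1$-form
$$\omega=\sum_{i=1}^m\ \sum_{\gamma\in\Gamma/\Stab_\Gamma\Pi_i}\big(\Ad\rho_0(\gamma)\,Y_i\big)\,\mathrm{d}(\chi_i\circ\gamma^{-1})$$
on $\HH^k$ is $\rho_0$-equivariant and supported in $U$. Its terms have disjoint supports, so $\mathrm{d}\omega=\omega\wedge\omega=0$.

Fix a point $o\in X_0\smallsetminus U$, which we may take to be the timelike vector of the standard basis of $\RR^{k,1}$. For $t\in\RR$, there is a unique $\Phi:\HH^k\to\OO(p,q)$ with $\Phi^{-1}\mathrm{d}\Phi=t\omega$ and $\Phi(o)=\mathrm{I}$. By equivariance of $\omega$, there is a representation $\rho_t$ of $\Gamma$ such that
\begin{equation}\label{eq:Phi}
\Phi(\gamma x)=\rho_t(\gamma)\,\Phi(x)\,\rho_0(\gamma)^{-1}.
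\end{equation}

\begin{lemma}\label{lem:Zariski}
For small $t\neq0$, the Zariski closure of $\rho_t(\Gamma)$ has Lie algebra $\so(V)$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be this Lie algebra. We have $\Phi=\mathrm{I}$ on $X_0\smallsetminus U$ and $\Phi=\exp(tY_i)$ on $X_i\smallsetminus U$. By \eqref{eq:Phi}, the representation $\rho_t$ agrees with $\rho_0$ on $\Stab_\Gamma X_0$, and with its conjugate by $\exp(tY_i)$ on $\Stab_\Gamma X_i$.

Each of these stabilizers contains lattices in the isometry groups of two disjoint walls. Its Zariski closure in $\OO(k,1)$ therefore has Lie algebra $\so(k,1)$, and the same holds for its commutator subgroup, on which $u$ vanishes. Thus $\mathfrak g$ contains $\Lambda^2\RR^{k,1}$ and $\Lambda^2(\exp(tY_i)\RR^{k,1})$.

Now $\exp(tY_i)$ fixes $\nu_i^\perp\cap\RR^{k,1}$ pointwise, and sends $\nu_i$ to a combination of $\nu_i$ and $e_i$ with nonzero coefficient on $e_i$. So $x\wedge e_i\in\mathfrak g$ for all $x\in\nu_i^\perp\cap\RR^{k,1}$. Taking brackets, we obtain $\RR^{k,1}\wedge e_i\subset\mathfrak g$, and then $e_i\wedge e_j\in\mathfrak g$, for all $i,j$.
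\end{proof}

\subsection{Invariant cones along geodesics}

Let $A_0\in\so(k,1)$ exchange $o$ with a spacelike vector $\xi$ of the standard basis, and vanish on the other basis vectors. The unit vectors $e^\pm=(o\pm\xi)/\sqrt2$ satisfy $A_0e^\pm=\pm e^\pm$. Any geodesic of $\HH^k$ can be written $c(s)=g_0\exp(sA_0)\,o$ with $g_0\in\OO(k,1)$. Set
$$g(s)=g_0\exp(sA_0)\oplus\exp(F_c(s)A_1),\qquad h(s)=\Phi(c(s))\,g(s).$$
Then
$$h^{-1}h'=(A_0\oplus F_c'A_1)+tN,\qquad\text{where } N(s)=\Ad(g(s))^{-1}\,\omega(c'(s)).$$

Replacing $g_0$ with $\gamma g_0$ multiplies $g$ on the left by $\rho_0(\gamma)$ and $h$ by $\rho_t(\gamma)$, and does not change $N$. Since $M$ is compact, this has two consequences. First, $N$ is uniformly bounded, and we fix $t\neq0$ as in Lemma~\ref{lem:Zariski} so small that $\|tN\|\leq\eta/32$. Second, the maps $P(s,s'):=h(s')^{-1}h(s)$ satisfy
\begin{equation}\label{eq:compare}
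\sigma_j(P(s,s'))\asymp\sigma_j\big(\rho_t(\gamma^{-1}\gamma')\big)\qquad(1\leq j\leq n)
\end{equation}
whenever $c(s)$ and $c(s')$ are within a given distance of $\gamma o$ and $\gamma'o$ respectively.

For $w\in V$, write $w=w^-e^-+y$ with $y$ orthogonal to $e^-$ for the Euclidean norm, and let $w^+$ be the Euclidean component of $w$ along $e^+$. Consider the convex cones $\Sigma_r=\{w\mid\|y\|\leq rw^-\}$. Note that $o\in\Sigma_1$.

\begin{lemma}\label{lem:cones}
For $s\leq s'$, the map $P(s,s')$ sends each of $\Sigma_1$ and $\Sigma_2$ into itself. Moreover, $w=P(s,s')\,o$ satisfies $w^-\gtrsim e^{(s'-s)/2}$ and $w^+\geq-w^-/16$.
\end{lemma}

\begin{proof}
As a function of $s'$, a vector $w=P(s,s')w_0$ solves $\dot w=-(A_0\oplus F_c'A_1)w-tNw$. The symmetric matrix $-(A_0\oplus F_c'A_1)$ has eigenvalue $1$ on $e^-$, and eigenvalues at most $|F_c'|$ on the Euclidean orthogonal of $e^-$. Set $\tau=\|tN\|$ and, as long as $w^->0$, set $\lambda=\|y\|/w^-$. Almost everywhere,
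$$|\dot w^--w^-|\leq\tau(1+\lambda)w^-,\qquad \dot\lambda\leq-(1-|F_c'|)\,\lambda+\tau(1+\lambda)^2 .$$
When $c(s')\notin U$ we have $\tau=0$. When $c(s')\in U$ we have $1-|F_c'|\geq\eta$ and $\tau\leq\eta/32$. In both cases $\dot\lambda\leq0$ for $\lambda\in[\frac12,3]$. Hence $\Sigma_1$ and $\Sigma_2$ are forward invariant, and $\dot w^-\geq w^-/2$ on $\Sigma_2$.

For $w_0=o$ we have $\lambda\leq1$. The ratio $\mu=w^+/w^-$ starts at $1$ and satisfies $\dot\mu\geq-2\mu-4\tau\geq-2\mu-\frac18$. Hence $\mu\geq-\frac1{16}$.
\end{proof}

\subsection{Proof of the implication (ii)~$\Rightarrow$~(i) of Theorem~\ref{thm:range}}

Any nonzero $w\in\Sigma_1$ is the center of a ball of radius $\asymp\|w\|$ contained in $\Sigma_2$. As in the proof of \eqref{eq:orbit}, Lemma~\ref{lem:cones} therefore gives
\begin{equation}\label{eq:norm}
\|P(s,s')w\|\asymp\|P(s,s')\|\,\|w\|\qquad(w\in\Sigma_1,\ s\leq s').
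\end{equation}

\smallskip\noindent$\bullet$ \textbf{Discreteness and nonpositivity.}
Let $c$ go from $c(0)=o$ to $c(s)=\gamma o$, where $s\geq0$, and let $w=P(0,s)\,o$. By \eqref{eq:compare}, \eqref{eq:norm} and Lemma~\ref{lem:cones},
$$\|\rho_t(\gamma)\|\asymp w^-\gtrsim e^{s/2}.$$
So $\rho_t$ has discrete image and finite kernel, and it is injective since $\Gamma$ is torsion-free. We have $h(0)o=o$ and, by \eqref{eq:Phi}, $h(s)o=\rho_t(\gamma)o$. Therefore
$$B(o,\rho_t(\gamma)o)=B(w,o)=\frac{w^-+w^+}{\sqrt2}\geq\frac{w^-}2\asymp\|\rho_t(\gamma)\|.$$
By Lemma~\ref{lem:sign}, the group $\rho_t(\Gamma)$ embeds in $G$ as a nonpositive subgroup.

\smallskip\noindent$\bullet$ \textbf{Almost multiplicativity.}
For $s\leq s'\leq s''$ we have $P(s,s'')=P(s',s'')P(s,s')$ and $P(s,s')\,o\in\Sigma_1$. By \eqref{eq:norm},
$$\|P(s,s'')\|\asymp\|P(s',s'')\|\,\|P(s,s')\|.$$
Word geodesics of $\Gamma$ stay uniformly close to geodesics of $\HH^k$, so \eqref{eq:compare} shows that $\rho_t(\Gamma)$ is almost multiplicative.

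\smallskip\noindent$\bullet$ \textbf{Failure of the Anosov property.}
Along a stretch line, $N=0$ and $F_c'=1$. Thus $P(0,s)=\exp(-s(A_0\oplus A_1))$ has $\sigma_1=\sigma_2=e^s$ for all $s\geq0$. By \eqref{eq:compare}, the ratio $\sigma_2/\sigma_1$ is bounded below along an unbounded sequence of $\rho_t(\Gamma)$.

\smallskip
Together with Lemma~\ref{lem:Zariski}, this settles the case $k\geq2$.

For $k=1$, carry out the construction with $k=2$, which is possible since $p\geq3$. Cut the surface $M$ along one of the $m$ boundary curves of $M_0$ that were not used for bending. The result is connected, and its fundamental group $\Gamma'$ is a quasiconvex free subgroup of $\Gamma$. Choose the copy of its universal cover in $\HH^2$ that contains $X_0$. It also contains $X_1,\dots,X_m$ and, by Lemma~\ref{lem:stretch}, a stretch line. Lemma~\ref{lem:Zariski} and the three properties above therefore hold for $\rho_t(\Gamma')$.\qed

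\section{Examples of nonhyperbolic weakly convex cocompact groups}\label{sec:nonhyp}

\subsection{Spacelike submanifolds}

A complete connected spacelike $p$-dimensional submanifold of $\Hpq$ lifts to a closed submanifold of $\{Q=1\}$ on which $B\geq1$; see \cite{BK,SST}. The next proposition therefore applies to discrete groups acting cocompactly on such submanifolds, hyperbolic or not.

\begin{proposition}
Let $S$ be a $p$-dimensional spacelike submanifold of $\{Q=1\}$, closed as a subset of $V$, with $B\geq0$ on $S\times S$. Any infinite discrete subgroup $\Gamma$ of $\OO(p,q)$ acting cocompactly on $S$ is weakly convex cocompact.
\end{proposition}

\begin{proof}
The span $V'$ of $S$ contains a positive definite $p$-plane. So $V'^\perp$ is definite, $V=V'\oplus V'^\perp$, and $\Gamma$ acts on $V'^\perp$ through a compact group. The closed convex cone $K$ generated by $S$ is admissible in $V'$.

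Let $x$ be interior to $K$ in $V'$. By \eqref{eq:mono}, the function $B(x,\cdot)$ has a minimum on $S$, at some point $y$, and then $x\in(T_yS)^\perp$. After applying an element of $\Gamma$, the point $y$ lies in a fixed compact set. As $Q$ is positive definite on $(T_yS)^\perp$, we get $\|x\|^2\lesssim Q(x)$. Thus \eqref{eq:cc} holds in $V'$.

Restriction to $V'$ changes $d$ by a bounded amount, so $(\Gamma,d)$ is coarsely injective by Theorem~\ref{thm:main}.(1). By \eqref{eq:orbit} in $V'$ and Lemma~\ref{lem:sign}, the group $\Gamma$ is nonpositive in $V$. We conclude by Theorem~\ref{thm:main}.(1) again.
\end{proof}

\subsection{Products, reflection groups, and lattices}

\begin{example}
Let $\Gamma_i\subset\OO(p_i,q_i)$ be weakly convex cocompact for $i=1,2$, lifted so as to preserve admissible cones. On $\Gamma_1\times\Gamma_2\subset\OO(p_1+p_2,q_1+q_2)$, the function $d$ is the maximum of those of the factors, hence coarsely injective. Lemma~\ref{lem:sign} applies to $v=(v_1,v_2)$ with $v_i$ interior to the $i$-th cone. So $\Gamma_1\times\Gamma_2$ is weakly convex cocompact. In particular, $\ZZ^2\subset\OO(2,2)$ shows that Proposition~\ref{prop:auto}.(2) fails for abelian groups.
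\end{example}

\begin{example}
Consider an infinite irreducible right-angled Coxeter group, represented in $\OO(p,q)$ as in \cite[\S\,8.1]{DGK18} with all parameters $\alpha_{i,j}>1$. The proofs of \cite[Lem.\,8.7 \& 8.8]{DGK18} do not use hyperbolicity. They show that the intersection of the Tits--Vinberg domain with its dual is nonempty and lies in the orbit of a compact subset of $\Hpq$. By Lemma~\ref{lem:est}, the group is weakly convex cocompact. When it contains $\ZZ^2$, Theorem~\ref{thm:boundary} shows that no cocompact action on a convex region is proper.
\end{example}

\begin{example}
Let $J$ be the matrix of $\langle\cdot,\cdot\rangle_{p,q}$. The group $G$ acts on symmetric matrices by $S\mapsto gSg^{\mathsf T}$, with operator norm $\|g\|^2$. It preserves the form $B'(S,S')=\mathrm{tr}(SJS'J)$, for which the cone of positive semidefinite matrices is admissible. Thus every discrete subgroup $\Gamma$ of $G$ becomes nonpositive in this representation. By Theorem~\ref{thm:main}.(1), it becomes weakly convex cocompact if and only if $(\Gamma,d)$ is coarsely injective.

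This applies to uniform lattices of $G$, in any rank. Indeed, a positive definite $S$ can be made diagonal by an element of $G$, and then $B'(S,S)$ is the sum of the squares of its entries; this gives \eqref{eq:cc}.
\end{example}

\end{document}
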